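\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bP}{\mathbb P}\newcommand{\bG}{\mathbb G}
\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}\newcommand{\om}{\omega}\newcommand{\var}{\varepsilon}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\FS}{FS}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Bergman kernels and Donaldson's theorem on orbifolds}
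\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Donaldson's theorem on constant scalar curvature, balanced embeddings
and Chow stability for polarized orbifolds with arbitrary isotropy groups.
Projective space is replaced by a weighted Grassmannian, chosen so that the
relevant Bergman density has an expansion which is uniform across the singular set.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

On a polarized manifold $(X,L)$, the Bergman kernel of $L^p$ has an asymptotic
expansion whose second coefficient is the scalar curvature
\cite{Ti}, \cite{Ca}, \cite{Ze}, \cite{Lu}. Donaldson \cite{Do} deduced from it
the following theorem. If $\Aut(X,L)$ is discrete and $c_1(L)$ contains a K\"ahler
metric of constant scalar curvature, then for large $p$ the Kodaira embedding can
be balanced, hence is Chow stable, and the balanced metrics converge to the given one.

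Dai, Liu and Ma \cite{DLM} studied the Bergman kernel on orbifolds with the aim of
extending this theorem. They found that each isotropy element contributes a term
concentrated along its fixed set, as large as the leading term, so that there is
no uniform expansion. The literal extension later turned out to be false: some
K\"ahler--Einstein orbifolds with finite automorphism group are asymptotically Chow
unstable \cite{Od} (cf.\ also \cite{WX}).

For cyclic isotropy groups, Ross and Thomas \cite{RT1}, \cite{RT2} cancelled the
singular terms in a weighted sum of Bergman kernels (cf.\ also \cite{DLM2}). They
introduced balanced embeddings in weighted projective spaces, and proved that
constant scalar curvature implies K-semistability. For non-abelian groups they
suggested using bundles of higher rank and weighted Grassmannians. Recently, Ross
and Kim \cite{RK} obtained a weighted expansion for abelian isotropy groups of rank
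at most two. We know of no earlier existence theorem for balanced embeddings in
these settings, which is the hard half of Donaldson's theorem.

Here we prove both the uniform expansion and the existence and convergence of
balanced embeddings, with no restriction on the isotropy groups.

Let $X$ be a compact connected complex orbifold of dimension $n$, whose isotropy
groups $G_x$ act effectively on the charts. Let $L$ be a positive line bundle on $X$.
After passing to a power, we assume that $G_x$ acts trivially on $L_x$.
Let $E$ be a holomorphic orbifold vector bundle of rank $r\geq2$. We call $E$
\emph{faithful} if $G_x\to PGL(E_x)$ is injective for every $x$. An example is
$T^{(1,0)}X\oplus\cO_X$.

Fix a common multiple $N\geq2$ of the orders of the $G_x$, and an integer $m\geq4$.
Let $\Sigma$ be the irreducible representation of $GL_r$ of highest weight
$(N-1)(r-1,r-2,\dots,0)$. Set
\begin{equation}\label{1.1}
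V=\End(\Sigma^{\otimes m}),\qquad v=\dim V .
\end{equation}
We write $\rho$ for the action of $GL_r$, and of its Lie algebra, on $V$. It
factors through $PGL_r$. Let $W$ be the bundle with fibre $V$ associated to $E$, and put
\[
\fa=\bC\Id+\rho(\End E)\subset\End W,\qquad \cV_p=H^0(X,L^p\otimes W).
\]
Let $\Pi:\End W\to\fa$ be the projection defined by the form $\tr(AB)$.

A \emph{pair} $(h,k)$ consists of Hermitian metrics on $L$ and $E$. Only the conformal
class of $k$ matters for $W$, so we fix the metric $\det k$ once and for all.
The pair is \emph{positive} if $\om=\frac{\sqrt{-1}}{2\pi}R^L$ is a K\"ahler form.
It then defines an $L^2$ product $\Hilb(h,k)$ on $\cV_p$, with volume form
$\om^n/n!$. For an orthonormal basis $\{s_i\}$, the Bergman kernel on the
diagonal is
\[
B_p(x)=\sum_i s_i(x)\otimes s_i(x)^*\in\End W_x .
\]

\begin{thm}\label{t1}
Let $E$ be faithful and let $(h,k)$ be positive. There are Hermitian sections
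$a_j$ of $\fa$, polynomial in the curvatures and their derivatives, with
\begin{equation}\label{1.2}
a_0=\Id,\qquad a_1=\frac{\Scal(\om)}{8\pi}\Id+\frac{\sqrt{-1}}{2\pi}\rho(\Lambda_\om R^E),
\end{equation}
such that for $q\leq m-2$, $l\geq0$ and large $p$,
\begin{equation}\label{1.3}
\Big|p^{-n}\Pi B_p-\sum_{j=0}^q a_jp^{-j}\Big|_{C^l(X)}\leq C\,p^{-q+l/2}.
\end{equation}
There is $s=s(n,q,l)$ such that $C$ is uniform when $(h,k)$ stays bounded in
$C^s$ and $h,k,\om$ stay bounded below.
\end{thm}

As $m$ is at our disposal, we get an expansion on all of $X$, to any prescribed order
and in any prescribed norm. In particular,
$\tr B_p=vp^n(1+\Scal(\om)/8\pi p+\cdots)$.

Let $S(x):\cV_p\to(L^p\otimes W)_x$ be the evaluation map. A choice of frames
in $L_x$ and $E_x$ turns it into an element of $\Hom(\cV_p,V)$. Our weighted
Grassmannian is the projective variety
\[
\bG_p=\bP(\Hom(\cV_p,V))/\!\!/PGL_r .
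\]
The group $SL(\cV_p)$ acts on $\bG_p$, and the stable part of $\bG_p$ is an orbifold.

\begin{thm}\label{t2}
Let $E$ be faithful. For large $p$, every $S(x)$ is stable for $PGL_r$, and
$x\mapsto[S(x)]$ is an embedding of orbifolds $\Phi_p:X\to\bG_p$. For each Hermitian
product $H$ on $\cV_p$, there is a unique pair $\FS(H)$ for which
\begin{equation}\label{1.4}
\Pi(SS^*)=\Id .
\end{equation}
This pair is smooth and positive.
\end{thm}

Here an embedding of orbifolds is an embedding of the underlying varieties which is
immersive in the charts and bijective on the isotropy groups.

A positive pair is \emph{balanced} at level $p$ if $\Pi B_p$ is a constant multiple
of $\Id$. Equivalently, it is a fixed point of $\FS\circ\Hilb$, up to scaling $h$.
Embed $\bG_p$ in a projective space by the invariant polynomials of a sufficiently
divisible degree. We say that $\Phi_p(X)$ is \emph{Chow stable} if its Chow form in
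this space is stable for $SL(\cV_p)$.

We say that $\Aut(X,L)$ is discrete if no nonzero holomorphic vector field on the
orbifold $X$ lifts to $L$. Stability of $E$ means slope stability with respect to $L$.
A stable bundle is simple. For each K\"ahler form $\om\in c_1(L)$, it has a
Hermitian--Einstein metric, i.e.\ one for which $\Lambda_\om R^E$ is scalar. This is the
Donaldson--Uhlenbeck--Yau theorem on orbifolds \cite{ES}, \cite{Fa}. Our main result is:

\begin{thm}\label{t3}
Assume that $\Aut(X,L)$ is discrete, and that $L$ has a metric $h_\infty$ whose curvature
$\om_\infty$ is K\"ahler with constant scalar curvature. Let $E$ be faithful and stable,
with Hermitian--Einstein metric $k_\infty$. Let $l\geq0$ and $m\geq5+(n+l)/2$.
Then for all large $p$:
\begin{enumerate}
\item $\Phi_p(X)$ is Chow stable;
\item there is a balanced pair $(h_p^b,k_p^b)$, unique up to scaling $h_p^b$;
\item for a suitable scaling,
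$|\log(h_p^b/h_\infty)|_{C^{l+2}}+|k_p^b-k_\infty|_{C^l}\leq C/p$.
\end{enumerate}
Conversely, there is $s=s(n)$ with the following property, for any $(X,L)$, any
faithful $E$ and any $m\geq4$. If balanced pairs of levels $p\to\infty$ converge in $C^s$
to a positive pair $(h,k)$, then $\om$ has constant scalar curvature and $k$ is
Hermitian--Einstein.
\end{thm}

The hypothesis on $E$ places no condition on the orbifold:

\begin{thm}\label{t4}
If $n\geq2$, then $X$ carries a faithful stable bundle of rank $2n$.
\end{thm}

Thus, on any polarized orbifold of dimension at least two with discrete
automorphism group, the constant scalar curvature metrics are exactly the limits of
balanced metrics. There are two differences from the case of manifolds. The embedding
depends on the auxiliary bundle $E$, and for fixed $m$ we obtain convergence of
finitely many derivatives only.

The idea is as follows. The traces of the singular terms of \cite{DLM} are derivatives
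of the character of $V$ at the isotropy elements, and \eqref{1.1} is chosen so that these
derivatives vanish. The endomorphism $B_p$ itself keeps its singular terms, but the
moment map only sees $\Pi B_p$. We then follow Donaldson's strategy of perturbing an
approximate solution, with a second variation estimate modelled on that of Phong
and Sturm \cite{PS}. On manifolds, balanced metrics on stable bundles were studied by
Wang \cite{Wa}, and the simultaneous balancing of a manifold and a bundle by
Garcia-Fernandez and Ross \cite{GR}.

Section \ref{s2} contains the representation theory. In Section \ref{s3}, we prove
Theorems \ref{t1} and \ref{t2}, and in Section \ref{s4}, Theorem \ref{t3}. Section
\ref{s5} constructs the bundle $E$. Constants $c,C>0$ never depend on $p$.

\section{A character vanishing on the isotropy groups}\label{s2}

Let $\chi$ be the character of $\Sigma$. If $\gamma\in GL_r$ has eigenvalues $x_1,\dots,x_r$,
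Weyl's formula expresses $\chi(\gamma)$ as a quotient of two Vandermonde determinants:
\begin{equation}\label{2.1}
\chi(\gamma)=\prod_{i<j}\big(x_i^{N-1}+x_i^{N-2}x_j+\dots+x_j^{N-1}\big).
\end{equation}
Hence $\chi(\gamma)=0$ if $\gamma^N=1$ and $\gamma$ is not scalar. Also $\dim\Sigma>1$.
Since $PGL_r$ is simple, $\rho$ is faithful on $PGL_r$, and $\tr\rho(\xi)=0$ for
$\xi\in\mathfrak{gl}_r$. So an element of $\fa$ is uniquely an orthogonal sum
$f\Id+\rho(\xi)$ with $\tr\xi=0$.

Let $\cU_j\subset\End V$ be the span of $\Id$ and of the products of at most $j$ elements
of $\rho(\mathfrak{gl}_r)$. It is stable under taking adjoints and under conjugation
by $\rho(GL_r)$. The orthogonal projection $\Pi_j$ onto $\cU_j$ is therefore also the
projection for the form $\tr(AB)$, and it is $GL_r$-equivariant. We use the same
notation on $\End W$. There $\Pi_j$ is independent of $k$, and parallel for every $k$.
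Note that $\cU_1=\fa$ and $\Pi_1=\Pi$.

\begin{lemma}\label{l2.1}
Let $\gamma\in U(r)$ be non-scalar with $\gamma^N=1$. Then $\Pi_2(\rho(\gamma)u)=0$ for all
$u\in\cU_{2m-3}$.
\end{lemma}
\begin{proof}
On $U(r)$ the character of $V$ is $|\chi|^{2m}$, which vanishes to order at least $2m$ at
$\gamma$. For $j<2m$ and $\xi_1,\dots,\xi_j\in\mathfrak u(r)$, we get
\[
\tr\big(\rho(\gamma)\rho(\xi_1)\cdots\rho(\xi_j)\big)
=\partial_{t_1}\cdots\partial_{t_j}\big|_{t=0}\,|\chi|^{2m}(\gamma e^{t_1\xi_1}\cdots e^{t_j\xi_j})=0.
\]
By multilinearity, $\tr(\rho(\gamma)w)=0$ for $w\in\cU_{2m-1}$. Take $w=uu'$ with $u'\in\cU_2$.
\end{proof}

\begin{lemma}\label{l2.2}
Let $\Gamma\subset U(r)$ be a group of order dividing $N$ which contains no scalar
other than $1$. If $\gamma\in GL_r$ fixes every vector of $V^\Gamma$, then $\gamma\in\bC^*\Gamma$.
\end{lemma}
\begin{proof}
Write $g_\Sigma$ for the action of $g$ on $\Sigma$. The space $V^\Gamma$ is the commutant of
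$\Gamma$ on $\Sigma^{\otimes m}$. By the double commutant theorem,
$\gamma_\Sigma^{\otimes m}=\sum_{g\in\Gamma}c_g\,g_\Sigma^{\otimes m}$.
By \eqref{2.1}, the $g_\Sigma$ are pairwise orthogonal, and so are the
$g_\Sigma^{\otimes(m-1)}$. As a tensor in $\End\Sigma\otimes\End(\Sigma^{\otimes(m-1)})$, the
right side thus has rank equal to the number of nonzero $c_g$. The left side has rank one.
So $\gamma_\Sigma$ is proportional to some $g_\Sigma$, and $\rho(\gamma)=\rho(g)$.
\end{proof}

\section{Bergman kernel}\label{s3}

From now on $E$ is faithful. In Section \ref{s3.1}, we show that $\Pi_2$ annihilates
the singular terms of the Bergman kernel. In Section \ref{s3.2}, we solve \eqref{1.4}
with estimates.

\subsection{Cancellation of the singular terms}\label{s3.1}

We recall the expansion of Dai, Liu and Ma \cite[Theorems 1.3, 1.4 and \S4.2]{DLM}
(cf.\ also \cite[\S5.4]{MM}), with $W$ as twisting bundle. Every point has a chart
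$\widetilde U\to\widetilde U/G$ on which, for all $q,l$,
\begin{multline}\label{3.1}
\Big|p^{-n}B_p(z)-\sum_{j=0}^q b_j(z)p^{-j}\\
-\sum_{1\neq g\in G}\sum_{j=0}^{2q}p^{-j/2}\,g\,P_y^{(j)}(\sqrt p\,g^{-1}Z,\sqrt p\,Z)\,
\kappa_y^{-1}(Z)\Big|_{C^l}\leq Cp^{-q+l/2}.
\end{multline}
The $b_j$ are the same local expressions as on a manifold, with $b_0=\Id$ and
$b_1=\frac1{8\pi}\Scal(\om)+\frac{\sqrt{-1}}{2\pi}\Lambda_\om R^W$.
In the term indexed by $g$, we write $z=\exp_yZ$, where $y$ lies in the fixed set
$\widetilde U^g$ and $Z$ is normal to it. The bundles are trivialized by parallel
transport along the geodesics from $y$, the element $g$ acts on $W_y$, and $\kappa_y$ is
a scalar volume factor. The $P_y^{(j)}$, with values in $\End W_y$, are the coefficients
of the off-diagonal expansion. The constants in that expansion, and hence in \eqref{3.1},
are uniform for data bounded as in Theorem \ref{t1} \cite[\S3.5]{DLM}.

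\begin{lemma}\label{l3.1}
$P_y^{(j)}$ takes its values in $\cU_j$.
\end{lemma}
\begin{proof}
We use the construction of $P^{(j)}$ in \cite[\S\S3.2, 3.4, 3.5]{DLM}. The rescaled Dirac
operator has a Taylor expansion $\sum t^i\cO_i$. The bundle $W$ enters it only through the
term $t\Gamma^W(tZ)$, linearly, where $\Gamma^W=\rho(\Gamma^E)$ is the connection form in
the radial trivialization. So $\cO_0$ is scalar on the factor $W_y$, and on this factor the
coefficients of each $\cO_i$ lie in $\cU_1$. Those of
$\mathcal Q_i=\sum_{a+b=i}\cO_a\cO_b$ then lie in $\cU_i$. Now $P^{(j)}$ is the degree
zero component of the limit, as $u\to\infty$, of the kernel of
\[
\sum_{\substack{i_1+\dots+i_a=j\\ i_1,\dots,i_a\geq1}}(-1)^a\int_{0\leq u_1\leq\dots\leq u_a\leq u}
e^{-(u-u_a)\mathcal Q_0}\mathcal Q_{i_a}\cdots e^{-(u_2-u_1)\mathcal Q_0}
\mathcal Q_{i_1}e^{-u_1\mathcal Q_0}\,du_1\cdots du_a .
\]
The lemma follows, since $\cU_{i_a}\cdots\cU_{i_1}\subset\cU_j$.
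\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $g\neq1$ fixes $y$, it acts on $W_y$ by $\rho(\gamma)$, where $\gamma$ is unitary and
non-scalar, and $\gamma^N=1$. For $j\leq2q\leq2m-4$, Lemmas \ref{l2.1} and \ref{l3.1} give
$\Pi_2(gP_y^{(j)})=0$ identically. As $\Pi_2$ is parallel, \eqref{3.1} yields
\begin{equation}\label{3.2}
\Big|p^{-n}\Pi_2B_p-\sum_{j=0}^q(\Pi_2b_j)\,p^{-j}\Big|_{C^l(X)}\leq Cp^{-q+l/2}.
\end{equation}
Apply $\Pi$, put $a_j=\Pi b_j$, and use $R^W=\rho(R^E)$.
\end{proof}

\subsection{Fubini--Study metrics}\label{s3.2}

We regard $S$ as a holomorphic section of $\Hom(\cV_p,L^p\otimes W)$, equipped with the
Hilbert--Schmidt norm. The next computation is local, and applies over any complex
manifold.

\begin{lemma}\label{l3.2}
Suppose that \eqref{1.4} holds, and let $\nabla$ be the Chern connection. Then $|S|^2=v$,
and for every $(1,0)$-vector $u$,
\begin{equation}\label{3.3}
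\nabla_uS\perp\fa S,\qquad |\nabla_uS|^2=pv\,R^L(u,\overline u).
\end{equation}
\end{lemma}
\begin{proof}
We have $|S|^2=\tr\Pi(SS^*)=v$. Differentiating \eqref{1.4} gives $\Pi((\nabla_uS)S^*)=0$,
which is the orthogonality. The curvature $R=pR^L+\rho(R^E)$ takes values in $\fa$. Hence
$\langle R(u,\overline u)S,S\rangle=\tr R(u,\overline u)=pv\,R^L(u,\overline u)$. Finally,
$0=\partial\db|S|^2(u,\overline u)=|\nabla_uS|^2-\langle R(u,\overline u)S,S\rangle$.
\end{proof}

The connections of two pairs differ by a form with values in $\fa$. So the space
\begin{equation}\label{3.4}
\cT=\{\nabla_uS+\zeta S:\ u\in T^{(1,0)}X,\ \zeta\in\fa\}
\end{equation}
depends on no choice of metrics.

We use the scaled norms $|\cdot|_{l,p}=\sum_{j\leq l}p^{-j/2}\sup|\nabla^j\cdot|$. For
$A\in\End\cV_p$, we write $\|A\|$ for the Hilbert--Schmidt norm.

\begin{prop}\label{p3.3}
Let $(h_p,k_p)$ converge in $C^\infty$ to a positive pair. Let $c_p=p^n(1+o(1))$ and
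$H_p=c_p\Hilb(h_p,k_p)$, so that $B:=SS^*=c_p^{-1}B_p$. Assume that
$|\Pi B-\Id|_{l,p}\leq C_l\var_p$ for all $l$, where $\var_p\to0$. Then for large $p$,
\begin{equation}\label{3.5}
|S|_{l,p}\leq C_l,\qquad |\zeta S|^2\geq\tfrac12|\zeta|^2\quad(\zeta\in\fa).
\end{equation}
Moreover, there is $\delta>0$ such that for large $p$ and Hermitian $A$ with $\|A\|\leq\delta$,
equation \eqref{1.4} for $H=H_p(e^{-A}\cdot,\cdot)$ has a solution
$(h_pe^{f/p},k_pe^{\xi})$ with
\begin{equation}\label{3.6}
|f|_{l,p}+|\xi|_{l,p}\leq C_l(\var_p+\|A\|).
\end{equation}
\end{prop}
\begin{proof}
The function $|S|^2=\tr\Pi B$ is bounded. On a ball of radius $p^{-1/2}$ in a chart,
$L^p\otimes W$ has a holomorphic frame in which the metric and its inverse are bounded in
$C^\infty$ after rescaling to the unit ball. Cauchy's inequalities for functions with values
in a Hilbert space give the first part of \eqref{3.5}. By \eqref{3.2}, $\Pi_2B\to\Id$
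uniformly. As $|\zeta S|^2=\tr(\zeta^*\zeta B)$ and $\zeta^*\zeta\in\cU_2$, the second part follows.

Set $B_A=Se^AS^*$ and $e_A=\Pi B_A-\Id$. By \eqref{3.5}, for $\|A\|\leq1$,
\begin{equation}\label{3.7}
|B_A|_{l,p}\leq C_l,\qquad |B_A-B|_{l,p}\leq C_l\|A\|,\qquad
|e_A|_{l,p}\leq C_l(\var_p+\|A\|).
\end{equation}
With $\zeta=f\Id+\rho(\xi)$, the equivariance of $\Pi$ turns the equation into
\begin{equation}\label{3.8}
\Pi(e^{\zeta/2}B_Ae^{\zeta/2})=\Id .
\end{equation}
Work in local unitary frames of $E$. Let $\mathcal K$ be the compact set of Hermitian
$M\in\End V$ such that $|M|\leq2v$, $\Pi M=\Id$, and
$\tr(\zeta^*\zeta M)\geq\frac14|\zeta|^2$ on $\cU_1$.
For $M\in\mathcal K$, consider the map $\zeta\mapsto\Pi(e^{\zeta/2}Me^{\zeta/2})$ on
Hermitian elements of $\cU_1$. Its differential at $0$ has the quadratic form
$\tr(\zeta^2M)$, so it is invertible. The implicit function theorem gives a unique small
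solution $\zeta=Y(M)$ of \eqref{3.8}, with $M$ in place of $B_A$, for $M$ in a fixed
neighbourhood of $\mathcal K$. The map $Y$ is smooth and $U(r)$-equivariant, and it vanishes
on $\mathcal K$.

For small $\delta$ and large $p$, we have $B_A-e_A\in\mathcal K$, and $e_A$ is small. So
\[
\zeta=Y(B_A)=\int_0^1dY_{B_A-te_A}(e_A)\,dt
\]
is a global solution. Now \eqref{3.6} follows from \eqref{3.7} and the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}, Proposition \ref{p3.3} applies to a constant sequence $(h,k)$, with
$c_p=p^n$ and $\var_p=1/p$. Take $A=0$. We get a solution of \eqref{1.4}, whose K\"ahler form
is $\om+O(1/p)$ by \eqref{3.6} with $l=2$.

Equation \eqref{1.4} says that $|S(x)|^2=v$, and that $k$ is a critical point of the function
$k\mapsto|S(x)|^2$. By the Kempf--Ness theorem \cite{KN}, the $PGL_r$-orbit of $S(x)$ is closed.
By \eqref{3.5}, the stabilizer is finite. Thus $S(x)$ is stable, a property which does not
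involve $H$. For any $H$, the function $k\mapsto|S(x)|^2$ therefore has a unique critical
point, and it is a nondegenerate minimum. This defines $\FS(H)$, smoothly in $x$ and $H$.

By \eqref{3.3}, $\FS(H)$ is positive if and only if $u\mapsto\nabla_uS$ is injective modulo
$\fa S$, that is, if and only if $\Phi_p$ is immersive. We have just seen that this
holds for one $H$, so it holds for all.

The variety underlying $X$ is projective, and $L$ is ample on it \cite{Ba}. The trivial summand
of $V$ gives invariant linear forms on $\Hom(\cV_p,V)$, whose pull-backs by $\Phi_p$ span
$H^0(X,L^p)$. So $\Phi_p$ embeds this variety when $L^p$ is very ample. These forms also show
that the stabilizer of $[S(x)]$ fixes $S(x)$. The sheaf of invariant sections of $W$ is coherent.
By Serre's theorem, the image of $S(x)$ is therefore $V^{G_x}$ for large $p$.
By Lemma \ref{l2.2}, the stabilizer is $G_x$.
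\end{proof}

\section{Balanced metrics}\label{s4}

Section \ref{s4.1} describes balanced pairs as the critical points of a convex function.
We construct an almost critical point in Section \ref{s4.2}, and bound the convexity from
below in Section \ref{s4.3}. The two are combined in Section \ref{s4.4}.

\subsection{The Kempf--Ness functional}\label{s4.1}

Fix $p$ as in Theorem \ref{t2}, and a positively curved metric $h_0$ on $L$. Write the metric
on $L$ in $\FS(H)$ as $h_0e^{-\phi}$, with K\"ahler form $\om_\phi$. Let $\cE$ be the
Monge--Amp\`ere energy, defined by $\cE(0)=0$ and $d\cE(\dot\phi)=\int_X\dot\phi\,\om_\phi^n/n!$.
Set
\[
\cZ(H)=pv\,\cE(\phi).
\]
We consider $\cZ$ on the Hermitian products of a fixed determinant. The geodesics of this space
are $H_t=H(e^{-tA}\cdot,\cdot)$, with $A$ Hermitian and trace-free. Replacing $H$ by $H_t$
amounts to keeping $H$ and replacing $S$ by $S_t=Se^{tA/2}$.

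\begin{lemma}\label{l4.1}
With the metrics and the volume form $dv_t$ of $\FS(H_t)$,
\begin{align}
\tfrac{d}{dt}\cZ(H_t)&=\tr\Big(A\int_XS_t^*S_t\,dv_t\Big),\label{4.1}\\
\tfrac{d^2}{dt^2}\cZ(H_t)&=\int_X\dist\big(SAe^{tA/2},\,\cT e^{tA/2}\big)^2\,dv_t .\label{4.2}
\end{align}
Up to scaling, $\FS$ is a bijection from the critical points of $\cZ$ to the balanced pairs.
\end{lemma}
\begin{proof}
Differentiate $|S_t|^2=v$. By \eqref{1.4}, the variation of $k$ does not contribute.
So $pv\dot\phi=\tr(S_tAS_t^*)$, which gives \eqref{4.1}. The integral in \eqref{4.1} is the
Gram matrix of an $H_t$-orthonormal basis. Hence $H$ is critical exactly when $\Hilb(\FS(H))$
is proportional to $H$, and then $\FS(H)$ is balanced. Conversely, if $\Pi B_p=c\Id$, then
$(h,k)=\FS(c\Hilb(h,k))$, and $c\Hilb(h,k)$ is critical.

For \eqref{4.2}, apply Lemma \ref{l3.2} to the section $Se^{\tau A}$ on $X\times\bC$, with
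$t=\tau+\overline\tau$. The vector $\nabla_{\partial_\tau+u}(Se^{\tau A})$ is orthogonal to
$\fa Se^{\tau A}$, and is congruent to $(SA+\nabla_uS)e^{\tau A}$ modulo this space.
Minimizing over $u\in T^{(1,0)}X$, we get
\[
\dist(SAe^{tA/2},\cT e^{tA/2})^2=pv\min_uR^L(\partial_\tau+u,\overline{\partial_\tau+u})
=pv\,(\ddot\phi-|\partial\dot\phi|^2),
\]
where the last norm is dual to the Hermitian form $R^L$ on $X$. An integration by parts gives
$\frac{d^2}{dt^2}\cE(\phi)=\int_X(\ddot\phi-|\partial\dot\phi|^2)\,dv_t$.
\end{proof}

\begin{lemma}\label{l4.2}
$\Phi_p(X)$ is Chow stable if and only if $\cZ$ tends to $+\infty$ at infinity.
\end{lemma}
\begin{proof}
Let $I:\Hom(\cV_p,V)\to U$ be the map given by the invariants of degree $d$, which embeds
$\bG_p$ in $\bP(U)$. Fix $H$ and a Hermitian norm on $U$. The unit vectors of minimal length in
their $PGL_r$-orbits form a compact set, on which $I$ does not vanish. So on stable vectors
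$T$, the ratio of $|I(T)|$ to $\min_{g\in PGL_r}|gT|^d$ is bounded above and below.

For $\sigma\in SL(\cV_p)$, let $H_\sigma=H(\sigma^{-1}\cdot,\sigma^{-1}\cdot)$. The potential
of $\FS(H_\sigma)$ satisfies $ve^{p\phi}=\min_k|S\sigma|^2_{h_0,k}$. It therefore differs from
$\frac1{pd}\log|I(S\sigma)|^2_{h_0}$ by a function bounded independently of $\sigma$.
Both potentials are semipositively curved, so their energies also differ by a bounded amount.

The second potential comes from the Fubini--Study metric on the translate of
$\Phi_p(X)\subset\bP(U)$ by $\sigma$. By Zhang's theorem \cite{Zh}, which allows singular
varieties, its energy is, up to a bounded term, a positive multiple of the logarithm of the
norm of the translated Chow form. This norm tends to infinity with $\sigma$ exactly when the
Chow form is stable.
\end{proof}

\subsection{Approximate solutions}\label{s4.2}

We now make the assumptions of the direct part of Theorem \ref{t3}. Put $q=m-2$.

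\begin{lemma}\label{l4.3}
There are real functions $\phi_j$, trace-free Hermitian endomorphisms $\xi_j$ and real constants
$\gamma_j$ such that $h(t)=h_\infty\exp(-\sum_{j=1}^{q-1}t^j\phi_j)$ and
$k(t)=k_\infty\exp(\sum_{j=1}^{q-1}t^j\xi_j)$ satisfy, in every $C^l$ norm,
\[
\sum_{j=1}^qt^ja_j(h(t),k(t))=\sum_{j=1}^q\gamma_jt^j\Id+O(t^{q+1}).
\]
\end{lemma}
\begin{proof}
By \eqref{1.2}, $a_1(h_\infty,k_\infty)$ is a constant multiple of $\Id$. Since $\om_\infty$
has constant scalar curvature and $k_\infty$ is Hermitian--Einstein, the linearization of $a_1$
at this pair has the form
\[
(\phi,\xi)\longmapsto-c'(\mathcal D^*\mathcal D\phi)\Id+\rho(c''\nabla^*\nabla\xi+T\phi).
\]
Here $c',c''>0$, $\mathcal D=\db\,\mathrm{grad}^{1,0}$, and $T\phi$ is trace-free and Hermitian.
A holomorphic gradient field lifts to $L$, so the kernel of $\mathcal D$ consists of the
constants. As $E$ is simple, $\nabla^*\nabla$ is injective on trace-free endomorphisms. Both
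$\mathcal D^*\mathcal D$ and $\nabla^*\nabla$ are elliptic and self-adjoint. The linearization
is thus onto the Hermitian sections of $\fa$, modulo constant multiples of $\Id$.

Suppose that the terms of index less than $i$ have been chosen, so that the left side is
a constant multiple of $\Id$ modulo $t^{i+1}$. The coefficient of $t^{i+1}$ is then Hermitian for
$k_\infty$. Adding $t^i(\phi_i,\xi_i)$ changes it by the linearization, and leaves the lower
coefficients unchanged. So we can make it a constant multiple of $\Id$.
\end{proof}

Set $(h_p,k_p)=(h(1/p),k(1/p))$ and $c_p=p^n(1+\sum_j\gamma_jp^{-j})$. By Theorem \ref{t1},
Proposition \ref{p3.3} applies with
\begin{equation}\label{4.3}
\var_p=p^{2-m}.
\end{equation}
We keep its notation $H_p$ and $\delta$. The metric defined by $(h_p,k_p)$ on $L^p\otimes W$
differs from the one defined by $(h_\infty,k_\infty)$ by an endomorphism which, together with
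its inverse, is bounded in $C^\infty$. After decreasing $\delta$, \eqref{3.6} therefore gives:
\begin{equation}\label{4.4}
\begin{minipage}{0.85\textwidth}
for $\|A\|\leq\delta$, the metric on $L^p\otimes W$ and the K\"ahler form of
$\FS(H_p(e^{-A}\cdot,\cdot))$ are uniformly equivalent to those of $(h_\infty,k_\infty)$.
\end{minipage}
\end{equation}

\subsection{Uniform estimate on the second variation}\label{s4.3}

In this subsection, the norms, connections and curvatures are those of $(h_\infty,k_\infty)$
and $H_p$.

\begin{prop}\label{p4.4}
For large $p$ and every trace-free $A\in\End\cV_p$,
\[
\int_X\dist(SA,\cT)^2\,\om_\infty^n\geq c\,p^{-n-2}\|A\|^2 .
\]
\end{prop}
\begin{proof}
Define $\iota:T^{(1,0)}X\oplus\fa\to\cT$ by $\iota(u,\zeta)=p^{-1/2}\nabla_uS+\zeta S$.
We claim that
\begin{equation}\label{4.5}
c\,|(u,\zeta)|\leq|\iota(u,\zeta)|\leq C\,|(u,\zeta)|,\qquad|\nabla\iota|\leq Cp^{1/2}.
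\end{equation}
The upper bounds follow from \eqref{3.5}. The connection of $\FS(H_p)$ is $\nabla+\beta$,
where $\beta$ takes values in $\fa$ and is bounded, by \eqref{3.6} and \eqref{4.3}.
So \eqref{3.3}, \eqref{3.5} and \eqref{4.4} give
$|\iota(u,\zeta)|^2\geq c(|u|^2+|\zeta-p^{-1/2}\beta(u)|^2)$. This proves the claim.

Write $SA=\iota(u,\zeta)+\nu$ with $\nu\perp\cT$, and $\zeta=f\Id+\rho(\xi)$ with $\tr\xi=0$.
These are smooth sections on the orbifold. As $S$ is holomorphic,
\[
\db\big(\iota(u,\zeta)\big)=\iota(\Theta),\qquad
\Theta=\big(\db u,\ \db\zeta+p^{-1/2}(pR^L+\rho(R^E))(\cdot,u)\big).
\]
Since $\db(SA)=0$ and $\iota^*\nu=0$, we have
$\iota^*\iota\,\Theta=-\iota^*\db\nu=(\nabla^{0,1}\iota^*)\nu$.
By \eqref{4.5}, $|\Theta|\leq Cp^{1/2}|\nu|$. If $R^E_0$ denotes the trace-free part of $R^E$,
this reads
\begin{equation}\label{4.6}
|\db u|+|\db f+p^{1/2}R^L(\cdot,u)|+|\db\xi+p^{-1/2}R_0^E(\cdot,u)|\leq Cp^{1/2}|\nu| .
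\end{equation}

The operator $(u,g)\mapsto(\db u,\db g+R^L(\cdot,u))$ is independent of $p$ and has injective
symbol. Its kernel consists of the holomorphic lifts $\nabla_u+g$ of vector fields to $L$.
By assumption, these have $u=0$ and $g$ constant. Apply the resulting Poincar\'e inequality to
$(u,p^{-1/2}f)$. By \eqref{4.6}, there is $\lambda\in\bC$ such that
\[
\|u\|_{L^2}+p^{-1/2}\|f-\lambda\|_{L^2}\leq Cp^{1/2}\|\nu\|_{L^2}.
\]
As $E$ is simple, we also get
$\|\xi\|_{L^2}\leq C\|\db\xi\|_{L^2}\leq Cp^{1/2}\|\nu\|_{L^2}$. Hence
\[
\|S(A-\lambda)\|_{L^2}\leq Cp\,\|\nu\|_{L^2}.
\]
Because $H_p=c_p\Hilb(h_p,k_p)$, the square of the left side is at least
$c\,p^{-n}\|A-\lambda\|^2$. Finally $\|A-\lambda\|\geq\|A\|$, as $\tr A=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s4.4}

Let $A$ be Hermitian and trace-free with $\|A\|=1$, and let
$z(t)=\cZ(H_p(e^{-tA}\cdot,\cdot))$. By \eqref{3.6}, the metric on $L^p\otimes W$ and the volume
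form of $\FS(H_p)$ agree with those of $(h_p,k_p)$ up to factors $1+O(\var_p)$. At $t=0$, the
Gram matrix in \eqref{4.1} is thus $c_p^{-1}(\Id+O(\var_p))$ in operator norm.
Since $\dim\cV_p=O(p^n)$,
\[
|z'(0)|\leq Cp^{-n}\var_p(\dim\cV_p)^{1/2}\leq Cp^{2-m-n/2}.
\]
By \eqref{4.2}, \eqref{4.4} and Proposition \ref{p4.4}, $z$ is convex, and
$z''(t)\geq cp^{-n-2}$ for $0\leq t\leq\delta$. Put
\[
t_p=C_1p^{4+n/2-m},
\]
with $C_1$ large. For large $p$ we have $t_p\leq\delta$, and $z'(t_p)$ is bounded below by a
positive number independent of $A$. So $\cZ$ tends to $+\infty$ at infinity, and (1) follows from
Lemma \ref{l4.2}. Moreover $\cZ$ attains its minimum at some $H_p(e^{-A_p}\cdot,\cdot)$ with
$\|A_p\|\leq t_p$. By Lemma \ref{l4.1}, this gives a balanced pair.

Proposition \ref{p4.4} holds for all trace-free $A$, Hermitian or not. Hence \eqref{4.2} is
positive on every nonconstant geodesic, and the critical point is unique. This proves (2).

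The balanced pair is $(h_pe^{f/p},k_pe^\xi)$, and \eqref{3.6} gives
\[
|f/p|_{C^{l+2}}+|\xi|_{C^l}\leq Cp^{l/2}t_p\leq C/p .
\]
As $(h_p,k_p)$ is within $O(1/p)$ of $(h_\infty,k_\infty)$ in $C^\infty$, we get (3).

For the converse, take $s\geq6$ at least as large as $s(n,2,0)$ in Theorem \ref{t1}. For the given
balanced pairs, \eqref{1.3} shows that $a_1(h_p^b,k_p^b)$ is within $O(1/p)$ of a constant
multiple of $\Id$. So $a_1(h,k)$ is such a multiple. By \eqref{1.2}, $\Scal(\om)$ is constant
and $\Lambda_\om R^E$ is scalar. \qed

\section{Faithful stable bundles}\label{s5}

We prove Theorem \ref{t4} by prescribing the restriction of $E$ to a curve. We use two
consequences of the correspondence between stable bundles on orbifold curves and irreducible
projectively flat unitary connections \cite{MS}, \cite{FS}.

First, stability persists under small deformations of the curve and of the bundle. This follows
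by applying the implicit function theorem to the Hermitian--Einstein equation.

Second, if the underlying Riemann surface has genus at least two, then every smooth orbifold
bundle has a stable holomorphic structure. Indeed, such structures correspond to irreducible
solutions in $U(r)$ of
\[
\prod_i[A_i,B_i]\prod_jC_j=z\Id .
\]
The topological type fixes the conjugacy classes of the $C_j$ and the scalar $z$, subject to
$\prod_j\det C_j=z^r$. Choose $A_1,B_1$ acting irreducibly, and solve for $A_2,B_2$. This is
possible because every element of $SU(r)$ is a commutator. After tensoring by a line bundle of
degree zero, we can also prescribe the holomorphic structure on the determinant.

\begin{proof}[Proof of Theorem \ref{t4}]
Let $F=T^{(1,0)}X\oplus\cO_X^{n+1}$ and $r=2n$. For large $a$, a general section $\sigma$ of
$F\otimes L^a$ vanishes nowhere, since its last $n+1$ components have no common zero. It defines
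a bundle $E_\sigma$ of rank $r$ by
\[
0\longrightarrow L^{-a}\overset{\sigma}{\longrightarrow}F\longrightarrow E_\sigma\longrightarrow0 .
\]
As a representation of $G_x$, the fibre of $E_\sigma$ is the sum of the faithful representation
$T_x^{(1,0)}X$ and $n$ trivial ones. So $E_\sigma$ is faithful. It remains to choose $a$ and
$\sigma$ so that it is stable.

Let $C$ be the intersection of $n-1$ general members of $|L^b|$. By Bertini's theorem, applied
in the charts and on the underlying normal variety, $C$ is a connected orbifold curve, cut out
transversally. By adjunction, its genus is at least two for large $b$. Fix one quotient
$E_{\sigma_0}$ as above, with $a=a_0$. Let $E'$ be a stable holomorphic structure on the smooth
bundle $E_{\sigma_0}|_C$, with determinant $\det F\otimes L^{a_0}|_C$.

For large $j$, the global homomorphisms $F|_C\to E'\otimes L^j$ realize all
$G_x$-equivariant maps of fibres at each $x\in C$, by Serre's theorem. At an ordinary point,
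the non-surjective maps $\bC^{r+1}\to\bC^r$ have codimension two. At each of the finitely many
orbifold points, some equivariant map is surjective. A general homomorphism is therefore
surjective everywhere. Comparing determinants, its kernel is $L^{-a}|_C$, with $a=a_0+rj$.
We obtain a nowhere vanishing section of $F\otimes L^a$ on $C$ with stable cokernel.

For large $j$, the restriction $H^0(X,F\otimes L^a)\to H^0(C,F\otimes L^a)$ is onto. By openness
of stability, there is thus a nowhere vanishing $\sigma$ on $X$ for which $E_\sigma|_C$ is stable.
The restriction of $E_\sigma$ to every nearby complete intersection $C'$ is then stable as well.

Let $\mathcal F\subset E_\sigma$ be a saturated orbifold subsheaf of intermediate rank. It is a
subbundle outside a set of codimension two, and we can choose $C'$ to avoid this set. Restriction
to $C'$ multiplies slopes by $b^{n-1}$. So the slope of $\mathcal F$ is less than that of
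$E_\sigma$.
\end{proof}

\end{document}
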